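\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Wh}{\widehat W}
\newcommand{\vphi}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\rest}{\lfloor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Mass transport and uniform rectifiability: the sharp range]{Mass transport and uniform rectifiability:\\ the sharp range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the exponents for which uniform $n$-rectifiability is characterized by a Carleson condition on $\alpha_p^q$, where $\alpha_p$ is Tolsa's flatness coefficient defined by the Wasserstein distance $W_p$. They are given by $q\ge2$ and $\frac1q-\frac1p<\frac1n$. For $q=2$ this extends the known range $1\le p\le 2$ to $p<2n/(n-2)$ if $n\geq3$, to $p<\infty$ if $n=2$, and to $p\le\infty$ if $n=1$. The bump function in the definition of $\alpha_p$ may be replaced by the characteristic function of a ball. We also determine, for each $p\in[1,\infty]$, the radially nonincreasing bump functions for which $W_p$ can be localized.
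\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine which Wasserstein distances $W_p$ characterize the uniformly rectifiable measures of David and Semmes. Tolsa \cite{To2} obtained such a characterization for $1\le p\le2$. We reach the optimal range by combining a localization theorem for $W_p$ with an induction on scales.

We begin with the definitions. For $1\le p\le\infty$ and finite measures $\sigma,\nu$ on $\R^d$ of equal mass,
$$W_p(\sigma,\nu)=\inf_\pi\|x-y\|_{L^p(\pi)},$$
where $\pi$ runs over the transference plans, that is, the measures on $\R^d\times\R^d$ with marginals $\sigma$ and $\nu$. For nonzero measures of arbitrary finite mass we put $\overline\sigma=\sigma/\|\sigma\|$ and $\Wh_p(\sigma,\nu)=W_p(\overline\sigma,\overline\nu)$. Balls are closed, $B_t=B(0,t)$, and $\HH^n_F$ is the restriction of the Hausdorff measure $\HH^n$ to $F$.

Fix integers $1\le n\le d$. A measure $\mu$ on $\R^d$ with support $E$ is AD-regular if $\mu(B(x,r))\approx r^n$ for $x\in E$ and $0<r\le\diam E$. It is uniformly rectifiable if, in addition, each of these balls meets in measure $\gtrsim r^n$ the image of a ball of radius $r$ in $\R^n$ under a map with uniformly bounded Lipschitz constant.

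By a \emph{cutoff} we mean a radial function $\vphi(x)=\phi(|x|)$, with $\chi_{B_2}\le\vphi\le\chi_{B_3}$, of one of the following two kinds.
\begin{itemize}
\item \emph{Monotone}: $\phi$ is nonincreasing and left continuous. An example is $\vphi=\chi_{B_2}$.
\item \emph{Quadratic}: $\vphi$ is Lipschitz, and $\vphi(x)\approx(3-|x|)^2$, $|\nabla\vphi(x)|\lesssim 3-|x|$ on $B_3$. These are the functions used in \cite{To2}.
\end{itemize}
Write $\vphi_{x,r}(y)=\vphi((y-x)/r)$. For $x\in E$, let
$$\alpha_p(x,r)=\frac1r\,\inf_L\,\Wh_p\bigl(\vphi_{x,r}\,\mu,\ \vphi_{x,r}\,\HH^n_L\bigr),$$
with the infimum over the $n$-planes $L$ that meet $B(x,r)$. For AD-regular $\mu$ this is comparable to the coefficient of \cite{To2}, which is normalized differently. Observe that $\alpha_p\le6$ and that $\alpha_p$ is nondecreasing in $p$.

The main result of \cite{To2} says that, for a quadratic cutoff and $1\le p\le2$, an AD-regular measure is uniformly rectifiable if and only if $\alpha_p(x,r)^2\,d\mu(x)\frac{dr}r$ is a Carleson measure. The case $p=1$ essentially goes back to \cite{To1}. D\k{a}browski \cite{Da1,Da2} later characterized general rectifiable measures by the pointwise finiteness of the square function of $\alpha_2$, and noted that in that setting the square function may diverge for every $p>2$. On the other hand, for the smaller coefficients $\beta_p$, which only measure the distance from $E$ to a plane, David and Semmes \cite{DS1} proved the Carleson estimate for all $p<2n/(n-2)$. To our knowledge, no exponent $p>2$ had been reached for $\alpha_p$.

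The proof in \cite{To2} rests on a localization theorem for $W_2$. We first extend this to all $p$, with the exact condition on a monotone cutoff. As usual, $p'$ is the exponent conjugate to $p$.

\begin{theorem}\label{teoloc}
Let $1\le p\le\infty$, $K\ge1$, and let $\vphi$ be a monotone cutoff. Consider an $n$-plane $L$ that meets $B_1$ and finite measures $\sigma,\nu$ on $\R^d$ of equal mass, such that $\nu(B_2)>0$ and $K^{-1}\HH^n_L\le\sigma\le K\HH^n_L$ on $B_7$.
\begin{itemize}
\item[(a)] We always have
$$\bigl\|\Wh_p(\vphi_{0,r}\,\sigma,\,\vphi_{0,r}\,\nu)\bigr\|_{L^p([1,2],\,dr)}\le c\,W_p(\sigma,\nu).$$
\item[(b)] Consider the assertion that, for all $L,\sigma,\nu$ as above,
\begin{equation}\label{eqloc}
\Wh_p(\vphi\sigma,\vphi\nu)\le c\,W_p(\sigma,\nu).
\end{equation}
For $p=\infty$ it is always true. For $p=1$ it is true if and only if $\phi$ is Lipschitz. For $1<p<\infty$ it is true if and only if $\phi$ is absolutely continuous and
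\begin{equation}\label{eqmuck}
\sup_{1<t<3,\ \phi(t)>0}\ \Bigl(\int_t^3|\phi'|^{p'}\Bigr)^{1/p'}\Bigl(\int_1^t\phi^{1-p}\Bigr)^{1/p}<\infty.
\end{equation}
\end{itemize}
The constants depend only on $n,d,p,K$ and $\vphi$.
\end{theorem}

Condition \eqref{eqmuck} holds whenever $\phi$ is Lipschitz. For $\phi(t)=(3-t)^m$ on $[2,3]$ it holds exactly when $m>1/p$.

For $p=2$ and quadratic decay, \eqref{eqloc} is due to Tolsa \cite[Theorem 1.1]{To2}, and Peyre \cite{Pe} gave a shorter proof which allows nonradial bumps. Both authors need the density bounds only on $\supp\vphi$, while we ask for them on a larger ball. For $\vphi=\chi_{B_2}$ and $\sigma$ a multiple of Lebesgue measure, estimates like (a) were proved by Goldman, Huesmann and Otto \cite[Lemma 2.10]{GHO} when $p=2$, and by Koch \cite[Lemma 6.1]{Ko} when $1<p<\infty$. From these two works we borrow the idea of projecting radially the mass that crosses a sphere.

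Our main result is the following.

\begin{theorem}\label{teomain}
Let $\vphi$ be any cutoff, $1\le p\le\infty$ and $0<q<\infty$.
\begin{itemize}
\item[(a)] Suppose that
\begin{equation}\label{eqrange}
q\ge2\qquad\text{and}\qquad\frac1q-\frac1p<\frac1n.
\end{equation}
Then an AD-regular measure $\mu$ on $\R^d$ is uniformly rectifiable if and only if, for all $x_0\in E$ and $0<R\le\diam E$,
\begin{equation}\label{eqcar}
\int_0^R\!\!\int_{B(x_0,R)}\alpha_p(x,r)^q\,d\mu(x)\,\frac{dr}r\le c\,R^n.
\end{equation}
\item[(b)] If \eqref{eqrange} fails, there is a uniformly rectifiable measure on $\R^d$ for which the integral in \eqref{eqcar} is infinite for some $x_0$ and $R$.
\end{itemize}
\end{theorem}

Thus for $q=2$ the coefficients $\alpha_p$ work in the whole David--Semmes range and nowhere else. The distance $W_\infty$ is allowed exactly when $q\ge2$ and $q>n$. Moreover, the choice $\vphi=\chi_{B_2}$ shows that no smoothing is needed: one can simply compare the restriction of $\mu$ to a ball with the uniform measure on a flat disc.

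The hard implication in (a) comes from an inequality valid for every AD-regular measure. It involves the coefficients of \cite{To1},
$$\alpha(x,r)=\frac1{r^{n+1}}\inf_{b\ge0,\,L}\dist_{B(x,r)}(\mu,\,b\,\HH^n_L),$$
where $L$ runs over all $n$-planes and $\dist_B(\mu,\lambda)$ is the supremum of $|\int f\,d(\mu-\lambda)|$ over the $1$-Lipschitz functions $f$ supported in $B$.

\begin{theorem}\label{teoself}
Let $\mu$ be AD-regular and $\vphi$ a monotone cutoff. Let $1\le p\le\infty$ and $0<q<\infty$ satisfy $\frac1q-\frac1p<\frac1n$. Then, for $x_0\in E$ and $0<R\le\diam E$,
$$\int_0^R\!\!\int_{B(x_0,R)}\alpha_p(x,r)^q\,d\mu(x)\,\frac{dr}r\lesssim\int_0^{200R}\!\!\int_{B(x_0,200R)}\alpha(x,r)^q\,d\mu(x)\,\frac{dr}r.$$
\end{theorem}

Unlike \cite{To2}, we do not pass through Lipschitz graphs or a corona decomposition. We glue transference plans from balls of radius $\delta r$ to obtain a plan in a ball of radius $r$. The errors made in gluing have almost zero mean at scale $\delta r$, so Poincar\'e's inequality gains a factor $\delta$. The resulting condition on $p$ and $q$ is that of the Sobolev embedding, as in Dorronsoro's theorem on affine approximation \cite{Do}.

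The paper is organized as follows. Section \ref{secprel} contains notation and a basic transport lemma. Theorem \ref{teoloc} is proved in Section \ref{secloc} and Theorem \ref{teoself} in Section \ref{secrel}. The two parts of Theorem \ref{teomain} are proved in Sections \ref{secur} and \ref{secsharp}.

\section{Preliminaries}\label{secprel}

We write $A\lesssim B$ if $A\le cB$, where $c$ depends only on $n,d,p,q$, the cutoff, and the constants in the hypotheses. We write $A\approx B$ if $A\lesssim B\lesssim A$. AD-regularity will be used for radii up to a fixed multiple of $\diam E$, which only changes its constant. We identify $n$-planes with $\R^n$ when convenient, and $|F|$ then denotes Lebesgue measure.

We use the following standard facts; see \cite{Vi} and \cite{St}. Optimal plans exist and $W_p$ satisfies the triangle inequality. The distance $W_1(\sigma,\nu)$ is the supremum of $\int f\,d(\sigma-\nu)$ over $1$-Lipschitz $f$. By Strassen's theorem, two compactly supported measures of equal mass satisfy $W_\infty(\sigma,\tau)\le\rho$ if and only if $\tau(A)\le\sigma(A^\rho)$ for all closed sets $A$, where $A^\rho$ is the closed $\rho$-neighborhood of $A$. Superposing plans gives
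\begin{equation}\label{eqconv}
W_p\Bigl(\int\sigma_t\,dw(t),\int\nu_t\,dw(t)\Bigr)\le\bigl\|W_p(\sigma_t,\nu_t)\bigr\|_{L^p(w)}.
\end{equation}
Also, directly from the definition,
\begin{equation}\label{eqsupp}
\|\dist(\cdot,\supp\nu)\|_{L^p(\sigma)}\le W_p(\sigma,\nu).
\end{equation}

If $L,L'$ are $n$-planes, then $\dist(\cdot,L)$ is the norm of an affine map on $L'$. Since all norms on affine maps are equivalent, when $L'$ meets $B_1$ we have
\begin{equation}\label{eqplanes}
\angle(L,L')+\sup_{L'\cap B_3}\dist(\cdot,L)\lesssim\int_{B_{3/2}}\dist(\cdot,L)\,d\HH^n_{L'}.
\end{equation}

We call $\omega$ a \emph{weight} on $\R^n$ if it is radially nonincreasing about some point $o$ and $\chi_{B(o,1)}\le\omega\le\chi_{B(o,20)}$. We put
$$\|f\|_\omega=\|f\|_{L^{p'}(\omega)}+\|\nabla f\|_{L^{p'}(\omega)}.$$
The superlevel sets of $\omega$ are balls. Applying Poincar\'e's inequality on each of them and integrating, we get
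\begin{equation}\label{eqpoin}
\|f-mf\|_{L^{p'}(\omega)}\lesssim\|\nabla f\|_{L^{p'}(\omega)},
\end{equation}
where $mf$ is the mean of $f$ on $B(o,1)$. The same inequality follows for the mean with respect to any measure comparable to $\omega\,dx$.

The next lemma is a variant of known results. The argument for finite $p$ is Peyre's \cite{Pe} (see \cite{Le} for $p\ne2$), and the case $p=\infty$ is close to the work of Sodin and Tsirelson \cite{ST}.

\begin{lemma}\label{lemflat}
Let $\omega$ be a weight, and let $\sigma,\tau$ be nonzero finite measures on $D=\supp\omega$ such that $\sigma\approx\omega\,dx$ and
$$\Bigl|\int f\,d(\tau-\sigma)\Bigr|\le M\,\|f\|_\omega\qquad\text{for all Lipschitz $f$.}$$
If $p=\infty$, assume also that $\tau\gtrsim\omega\,dx$ or that $\omega=\chi_D$. Then
$$\bigl|\|\tau\|-\|\sigma\|\bigr|+\Wh_p(\sigma,\tau)\lesssim M.$$
\end{lemma}

\begin{proof}
The choice $f=1$ bounds the difference of the masses. Since $\Wh_p(\sigma,\tau)\le40$, we may assume that $M$ is small, and so $\|\tau\|\approx1$. With $f_\sigma=\int f\,d\overline\sigma$, by \eqref{eqpoin},
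$$\Bigl|\int f\,d(\overline\tau-\overline\sigma)\Bigr|=\frac1{\|\tau\|}\Bigl|\int(f-f_\sigma)\,d(\tau-\sigma)\Bigr|\lesssim M\|\nabla f\|_{L^{p'}(\omega)}.$$
After multiplying $\omega$ and $M$ by constants, we may therefore assume that $\sigma,\tau$ are probability measures, that $\sigma\ge\omega\,dx$, and that
\begin{equation}\label{eqdual}
\Bigl|\int f\,d(\tau-\sigma)\Bigr|\le M\|\nabla f\|_{L^{p'}(\omega)}.
\end{equation}
For $p=\infty$ the extra assumption becomes $\tau\ge\omega\,dx$, or $\omega$ constant on $D$. The case $p=1$ now follows by duality.

\emph{The case $1<p<\infty$.} By Hahn--Banach there is a vector field $F$ with $\|F\|_{L^p(\omega)}\le M$ and $\int f\,d(\tau-\sigma)=\int F\cdot\nabla f\,\omega\,dx$. The measures $\sigma_t=(1-t)\sigma+t\tau$ solve $\partial_t\sigma_t+\dv(v_t\sigma_t)=0$, where $v_t\sigma_t=F\omega\,dx$. As $\sigma_t\ge(1-t)\omega\,dx$, we have $\|v_t\|_{L^p(\sigma_t)}\le(1-t)^{-1/p'}M$. By \cite[Theorem 8.3.1]{AGS},
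$$W_p(\sigma,\tau)\le\int_0^1\|v_t\|_{L^p(\sigma_t)}\,dt\le pM.$$

\emph{The case $p=\infty$, $\tau\ge\omega\,dx$.} Let $A\subset D$ be closed and $\rho>M$. Put $S=A^\rho\setminus A$ and $f=(1-\dist(\cdot,A)/\rho)_+$. By \eqref{eqdual},
$$\sigma(A^\rho)-\tau(A)=\int f\,d(\sigma-\tau)+\int_S(1-f)\,d\sigma+\int_Sf\,d\tau\ge\Bigl(1-\frac M\rho\Bigr)\int_S\omega\,dx\ge0,$$
and Strassen's theorem applies.

\emph{The case $p=\infty$, $\omega$ constant on $D$.} Let $CM<\rho\le\diam D$, with $C$ large. We show that $\tau(A)\le\sigma(A^{3\rho})$ for closed $A\subset D$. We may assume that $G=\{x\in D:\dist(x,A)\ge3\rho\}$ is nonempty. Put
$$u=\dist(\cdot,G),\qquad S=D\cap\{\rho<u<2\rho\},\qquad S'=D\cap\{0<u<\rho\}.$$
If $x\in S$, the segment from $x$ to a nearest point of $G$ contains a point $x'$ with $u(x')=\rho/2$, and $D\cap B(x',\rho/4)\subset S'\cap B(x,2\rho)$. So $|S'\cap B(x,2\rho)|\gtrsim\rho^n$, and integration over $x\in S$ gives $|S|\lesssim|S'|$. The function $f=\min(1,(u/\rho-1)_+)$ equals $1$ on $A$ and vanishes on $G\cup S'$. Hence, if $C$ is large enough,
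$$\tau(A)\le\int f\,d\sigma+\frac M\rho\int_S\omega\,dx\le\int f\,d\sigma+\sigma(S')\le\sigma(D\setminus G)\le\sigma(A^{3\rho}).\qedhere$$
\end{proof}

\section{The localization theorem for $W_p$}\label{secloc}

\subsection{Restriction to a ball}

Let $L,\sigma,\nu$ be as in Theorem \ref{teoloc} and put $W=W_p(\sigma,\nu)$. The distances to be estimated are at most $12$, so we assume that $W$ is small.

Let $o$ be the point of $L$ nearest to the origin. For $t\ge2$, the set $D_t=L\cap B_t$ is a disc with center $o$ and radius $s_t=\sqrt{t^2-|o|^2}$. Note that $s_t\ge\sqrt3$ and $ds_t/dt\approx1$. For a Lipschitz function $f$ on $L$, set
$$N_t(f)=\|f\|_{W^{1,p'}(D_2)}+\int_2^t\|\nabla f\|_{L^{p'}(\partial D_u)}\,du.$$

\begin{lemma}\label{lemball}
For $2\le t\le6$ we have $\nu(B_t)\approx1$, and there are a measure $\tau_t$ on $D_t$ and a number $M(t)\ge W$ such that
\begin{equation}\label{eqtaut}
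W_p(\nu\rest B_t,\tau_t)\lesssim W,\qquad\Bigl|\int f\,d(\tau_t-\sigma\rest B_t)\Bigr|\lesssim M(t)\,N_t(f)
\end{equation}
for all Lipschitz $f$. Moreover $\|M\|_{L^p([2,6])}\lesssim W$, and if $p=\infty$ then $M(t)\lesssim W$ for every $t$.
\end{lemma}

\begin{proof}
Let $\pi$ be an optimal plan, with $x$ the variable of $\sigma$ and $y$ that of $\nu$. Write $\rho=|x-y|$ and $\Lambda=\{\rho>1/10\}$. Then $\pi(\Lambda)\le(10W)^p\lesssim W$, and $\pi(\Lambda)=0$ if $p=\infty$. Thus
$$\sigma(B_{3/2})-cW\le\nu(B_t)\le\sigma(B_7)+cW,$$
and so $\nu(B_t)\approx1$.

Use polar coordinates $x=o+s\theta$ on $L$, with $\theta$ in the unit sphere $\mathbb S$ (two points if $n=1$). Say that a pair $(x,y)\notin\Lambda$ \emph{crosses} if exactly one of $x,y$ lies in $B_t$. For $\pi$-almost every such pair, $x\in D_7$ and
\begin{equation}\label{eqcross}
|s-s_t|=\bigl||x|-t\bigr|\,\frac{|x|+t}{s+s_t}\le3\rho.
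\end{equation}
In particular $s>1$.

Let $P_t:L\to D_t$ be the nearest point projection, and let $f_0$ be the mean of $f$ on $D_2$. Define $\tau_t$ by
$$\int f\,d\tau_t=\int_{\Lambda^c}\chi_{B_t}(y)\,f(P_tx)\,d\pi+\pi\bigl(\Lambda\cap\{y\in B_t\}\bigr)\,f_0.$$
So the mass at $y\in B_t$ is moved to $P_tx$ if $(x,y)\notin\Lambda$, and is spread over $D_2$ otherwise. By \eqref{eqcross}, it travels a distance $\lesssim\rho$ in both cases. This gives the first estimate in \eqref{eqtaut}.

Disintegrate $d\pi=d\pi_x(y)\,d\sigma(x)$. For $x=o+s\theta\in D_7$ put
$$u_t(x)=\pi_x\bigl\{y:|s-s_t|\le3|x-y|\bigr\}\in[0,1],$$
and let $u_t=0$ elsewhere. Set
$$U_t(\theta)=\int_1^\infty u_t(o+s\theta)\,ds,\qquad M(t)=W+\|U_t\|_{L^p(\mathbb S)}.$$
If $p=\infty$, then $U_t\le6W$ a.e. Let $p<\infty$. The range $|s-s_t|\le U_t(\theta)/4$ contributes at most half of $U_t(\theta)$, whence
$$U_t(\theta)^p\lesssim\int_1^\infty|s-s_t|^{p-1}u_t(o+s\theta)\,ds.$$
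Since $\sigma\gtrsim\HH^n_L$ on $D_7$, we obtain
$$\int_2^6\|U_t\|_{L^p(\mathbb S)}^p\,dt\lesssim\int_{\{x\in D_7\}}\int_2^6|s-s_t|^{p-1}\chi_{\{|s-s_t|\le3\rho\}}\,dt\,d\pi\lesssim\int\rho^p\,d\pi=W^p.$$

It remains to prove the second estimate in \eqref{eqtaut}. Let $f_t^*(\theta)=\sup_{1\le s\le s_t}|f(o+s\theta)|$. Integration along rays and Minkowski's inequality give
$$\|f^*_t\|_{L^{p'}(\mathbb S)}+\|f\|_{L^{p'}(D_t)}\lesssim N_t(f).$$
Now write
\begin{align*}
\int f\,d(\tau_t-\sigma\rest B_t)={}&\int_{\Lambda^c}\bigl(\chi_{B_t}(y)-\chi_{B_t}(x)\bigr)f(P_tx)\,d\pi\\
&+\pi\bigl(\Lambda\cap\{y\in B_t\}\bigr)f_0-\int_\Lambda\chi_{B_t}(x)f(x)\,d\pi.
\end{align*}
Only crossing pairs contribute to the first term. By \eqref{eqcross}, its modulus is $\lesssim\int_{\mathbb S}U_tf_t^*\lesssim M(t)N_t(f)$. The second term is $\lesssim W\|f\|_{L^{p'}(D_2)}$. The third is bounded by $10\int\rho\,\chi_{B_t}(x)|f(x)|\,d\pi\lesssim W\|f\|_{L^{p'}(D_t)}$.
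\end{proof}

\begin{lemma}\label{lemmix}
If $w$ is a probability measure on $[2,6]$ and $\omega=\int\chi_{B_t}\,dw(t)$, then
$$\Wh_p(\omega\sigma,\omega\nu)\lesssim\|M\|_{L^p(w)}.$$
\end{lemma}

\begin{proof}
Put $a_t=\nu(B_t)/\sigma(B_t)\approx1$. Since $N_t(f)\lesssim\|f\|_{W^{1,p'}(D_t)}$, Lemma \ref{lemflat} with the weight $\chi_{D_t}$, together with \eqref{eqtaut}, yields
$$|a_t-1|+W_p(\nu\rest B_t,\,a_t\,\sigma\rest B_t)\lesssim M(t).$$
Let $\tau=\int a_t\,\sigma\rest B_t\,dw(t)$. By \eqref{eqconv}, $W_p(\omega\nu,\tau)\lesssim\|M\|_{L^p(w)}$. The restriction of $\omega$ to $L$ is a weight, we have $\tau\approx\omega\sigma\approx\omega\HH^n_L$, and
$$\Bigl|\int f\,d(\tau-\omega\sigma)\Bigr|\lesssim\int M(t)\,\|f\|_{L^{p'}(D_t)}\,dw(t)\le\|M\|_{L^p(w)}\|f\|_{L^{p'}(\omega)}.$$
A second application of Lemma \ref{lemflat} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{teoloc}}

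A monotone cutoff can be written as $\vphi=\int\chi_{B_t}\,dw(t)$, with $w$ a probability measure on $[2,3]$. Then $\vphi_{0,r}=\int\chi_{B_{rt}}\,dw(t)$. For $p=\infty$, Lemma \ref{lemmix} gives (a) and (b) at once. For $p<\infty$ it gives
$$\int_1^2\Wh_p(\vphi_{0,r}\sigma,\vphi_{0,r}\nu)^p\,dr\lesssim\int\!\!\int_1^2M(rt)^p\,dr\,dw(t)\lesssim W^p,$$
which is (a). If $\phi$ is Lipschitz, then $dw\lesssim dt$ and the same lemma gives \eqref{eqloc}.

Let now $1<p<\infty$. By Muckenhoupt's theorem \cite{Mu}, for absolutely continuous $\phi$ the condition \eqref{eqmuck} is equivalent to the Hardy inequality
\begin{equation}\label{eqhardy}
\int_1^3\Bigl|\phi'(t)\int_1^tg\Bigr|^{p'}dt\lesssim\int_1^3|g|^{p'}\phi\,dt\qquad\text{for all $g$.}
\end{equation}

\emph{Sufficiency.} Here $dw=|\phi'|\,dt$. Use \eqref{eqhardy} with $g=\chi_{(1,2)}$ and with $g(u)=\chi_{(2,3)}(u)\|\nabla f\|_{L^{p'}(\partial D_u)}$. This gives $\|\phi'(t)N_t(f)\|_{L^{p'}([2,3])}\lesssim\|f\|_\vphi$, where $\vphi$ is regarded as a weight on $L$. The measure $\tau=\int\tau_t\,dw(t)$ satisfies $W_p(\vphi\nu,\tau)\lesssim W$ and
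$$\Bigl|\int f\,d(\tau-\vphi\sigma)\Bigr|\lesssim\int_2^3M(t)N_t(f)|\phi'(t)|\,dt\lesssim W\|f\|_\vphi.$$
So \eqref{eqloc} follows from Lemma \ref{lemflat}.

\emph{Necessity.} Take $L=\R^n$ and let $\sigma$ be Lebesgue measure on $D_7$. Let $\nu=(1-\ve\dv v)\sigma$, where $\ve>0$ is small and $v$ is a smooth vector field compactly supported inside $D_7$. By Lemma \ref{lemflat}, $W_p(\sigma,\nu)\lesssim\ve\|v\|_p$. Hence \eqref{eqloc} gives $\Wh_p(\vphi\sigma,\vphi\nu)\lesssim\ve\|v\|_p$. Let $f$ be smooth, with $\int f\vphi\,dx=0$. On $D_3$ we have
$$|f(y)-f(x)|\le|\nabla f(x)|\,|x-y|+c_f|x-y|^{\min(2,p)}.$$
Integrating this against an optimal plan between $\overline{\vphi\sigma}$ and $\overline{\vphi\nu}$, we get
$$\ve\,\Bigl|\int f\vphi\dv v\,dx\Bigr|\lesssim\ve\,\|v\|_p\|\nabla f\|_{L^{p'}(\vphi)}+o(\ve).$$
Letting $\ve\to0$, we find that the distributional gradient of $f\vphi$ satisfies
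\begin{equation}\label{eqnec}
\|\nabla(f\vphi)\|_{p'}\lesssim\|\nabla f\|_{L^{p'}(\vphi)}.
\end{equation}
This also holds for every smooth $f$ that vanishes on $B_1$. Indeed, $|\int f\vphi|\lesssim\|\nabla f\|_{L^{p'}(\vphi)}$ by \eqref{eqpoin}, and we can subtract from $f$ a multiple of a fixed bump supported in $B_1$.

Taking $f=1$ outside $B_{3/2}$ shows that $\vphi\in W^{1,p'}$. As $\phi$ is monotone, it is absolutely continuous, with $\phi'\in L^{p'}$. Now \eqref{eqnec} implies $\|f\nabla\vphi\|_{p'}\lesssim\|\nabla f\|_{L^{p'}(\vphi)}$. For $f(x)=\int_1^{|x|}g$ with $g\in C_c^\infty(1,3)$, this is \eqref{eqhardy}. General $g$ follow by density and monotone convergence.

Finally, if $p=1$, the same argument with $|f(y)-f(x)|\le\Lip(f)|x-y|$ shows that $\vphi$ is Lipschitz.\qed

\subsection{Quadratic cutoffs}

These need not be monotone. We reduce them to the monotone cutoff $\psi(x)=\min(1,(3-|x|)_+^2)$.

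\begin{lemma}\label{lemquad}
Let $\vphi$ be a quadratic cutoff and $2\le p\le\infty$. If $L$ is an $n$-plane that meets $B_1$ and $\mu(B_2)>0$, then
$$\Wh_p(\vphi\HH^n_L,\vphi\mu)\lesssim\Wh_p(\psi\HH^n_L,\psi\mu).$$
\end{lemma}

\begin{proof}
Let $\Delta(x)=3-|x|$. In the interior of $B_3$, the function $g=\vphi/\psi$ satisfies $g\approx1$ and $|\nabla g|\lesssim1/\Delta$. Considering separately the cases $|x-y|\le\Delta(x)/2$ and $|x-y|>\Delta(x)/2$, we get $|g(x)-g(y)|\lesssim|x-y|/\Delta(x)$.

Let $\pi$ be an optimal plan between $\overline{\psi\HH^n_L}$ and $\overline{\psi\mu}$, with cost $W$. The second marginal of $g(y)\pi$ is a multiple of $\vphi\mu$. Its first marginal $\tau$ satisfies $\tau\approx\psi\HH^n_L$ and $\Wh_p(\tau,\vphi\mu)\lesssim W$. Let $\sigma=g\,\overline{\psi\HH^n_L}$, which is a multiple of $\vphi\HH^n_L$. Then
$$\Bigl|\int f\,d(\tau-\sigma)\Bigr|\le\int|f(x)|\,|g(y)-g(x)|\,d\pi\lesssim W\,\|f/\Delta\|_{L^{p'}(\psi\HH^n_L)}\lesssim W\|f\|_\psi.$$
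The last step is the classical Hardy inequality
$$\int_0^1|h|^{p'}s^{2-p'}ds\lesssim\int_0^1(|h|^{p'}+|h'|^{p'})\,s^2\,ds,\qquad1\le p'\le2,$$
applied along the radii of $L\cap B_3$, on which $\Delta$ is comparable to the distance to the boundary. Lemma \ref{lemflat} gives $\Wh_p(\sigma,\tau)\lesssim W$.
\end{proof}

\section{Relationship between the coefficients $\alpha$ and $\alpha_p$}\label{secrel}

In this section $\mu$ is AD-regular with support $E$, and $p\in[1,\infty]$ is fixed. For $z\in E$ we introduce the auxiliary coefficient
$$\gamma(z,r)=\frac1r\,\inf_{t,\,L}\ \Wh_p\bigl(\mu\rest B(z,t),\ \HH^n_{L\cap B(z,t)}\bigr)\le6,$$
where $t\in[2r,3r]$ and $L$ is an $n$-plane that meets $B(z,r)$. We first check that a plane which is good for $\alpha$ is also good for $\gamma$.

\begin{lemma}\label{lemplane}
Let $z\in E$ and $r\lesssim\diam E$. Suppose that $\dist_{B(z,3r)}(\mu,b\,\HH^n_L)\le\ve\,r^{n+1}$, with $\ve>0$ small enough. Then $b\approx1$, $\dist(z,L)\le r/10$, and for some $t\in[2r,3r]$,
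$$\Wh_p\bigl(\mu\rest B(z,t),\ \HH^n_{L\cap B(z,t)}\bigr)\lesssim r\,(\gamma(z,r)+\ve).$$
\end{lemma}

\begin{proof}
We may take $z=0$ and $r=1$. Testing with $(1/10-|x|)_+$ shows that $L$ meets $B_{1/10}$. Testing with $(1-|x|)_+$ then gives $b\approx1$.

We may assume that $\kappa=\gamma(0,1)+\ve$ is small. Choose admissible $t$ and $L'$ with $\Wh_p(\mu\rest B_t,\HH^n_{L'\cap B_t})\le\kappa$. The Lipschitz function $h(x)=(2-|x|)_+\dist(x,L)$ vanishes on $L$, so $\int h\,d\mu\lesssim\ve$. Since $\Wh_1\le\Wh_p$, it follows that $\int h\,d\HH^n_{L'}\lesssim\kappa$. By \eqref{eqplanes}, the angle between $L$ and $L'$ is $\lesssim\kappa$, and $L'\cap B_3$ lies within $c\kappa$ of $L$. So the centers and the radii of the discs $L'\cap B_t$ and $L\cap B_t$ differ by at most $c\kappa$. Hence there is a similarity from one disc onto the other which moves points by at most $c\kappa$. It carries one normalized measure to the other, and the triangle inequality finishes the proof.
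\end{proof}

\begin{lemma}[Key lemma]\label{lemkey}
Let $z\in E$, $r\lesssim\diam E$ and $0<\delta<1/10$. Let $\{z_i\}$ be the points in $B(z,10r)$ of a maximal $(\delta r/2)$-separated subset of $E$. Then
$$\gamma(z,r)\le C\,\delta^{1+n/p}\,\bigl\|\{\gamma(z_i,\delta r)\}_i\bigr\|_{\ell^p}+C\,\delta^{-n-1}\alpha(z,20r),$$
where $C$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $\delta$. Take $z=0$ and $r=1$. Given $\ve>(20/\delta)^{n+1}\alpha(0,20)$, choose $\lambda=b\,\HH^n_L$ with
\begin{equation}\label{eqeps}
\dist_{B_{20}}(\mu,\lambda)\le\ve\,\delta^{n+1}.
\end{equation}
Put $a_i=\gamma(z_i,\delta)+\ve$ and $A=\delta^{1+n/p}\|\{a_i\}\|_{\ell^p}$. There are $\lesssim\delta^{-n}$ points $z_i$, so it is enough to prove that $\gamma(0,1)\lesssim A+\ve$. We may assume that $\ve$ is small.

\emph{The local plans.} Apply Lemma \ref{lemplane} to each $z_i$ at scale $\delta$. We find that $b\approx1$ and $\dist(z_i,L)\le\delta/10$. In particular, $L$ meets $B_1$. We also obtain radii $t_i\in[2\delta,3\delta]$, discs $D_i=L\cap B(z_i,t_i)$, constants $b_i\approx1$, and plans $\pi_i$ between $\mu\rest B(z_i,t_i)$ and $b_i\HH^n_{D_i}$ such that
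\begin{equation}\label{eqpii}
\|x-y\|_{L^p(\pi_i)}\lesssim\delta^{1+n/p}a_i.
\end{equation}
The balls $B(z_i,3\delta)$ have bounded overlap.

Every $y\in L\cap B_7$ lies within $\delta/2$ of $E$, as one sees by testing \eqref{eqeps} with $(\delta/2-|\cdot-y|)_+$. Therefore the balls $B(z_i,\delta)$ cover $(E\cup L)\cap B_7$. Let
$$\xi_i(x)=\min\bigl(1,(2-|x-z_i|/\delta)_+\bigr),\qquad\theta_i=\frac{\xi_i}{\max(1,\sum_j\xi_j)},\qquad\Theta=\sum_i\theta_i.$$
Then $\theta_i$ is supported in $B(z_i,2\delta)$, $\Lip(\theta_i)\lesssim1/\delta$, and $\int\theta_i\,d\HH^n_L\approx\delta^n$. Moreover $\Theta\le1$, with equality on $(E\cup L)\cap B_7$.

\emph{Gluing.} Let $D=L\cap B_{11}$. The first marginal of $\theta_i(x)\pi_i$ is $\theta_i\mu$; call $\tau_i$ the second one. Set
$$\nu=\Theta\mu+(1-\Theta)\lambda\rest D,\qquad\tau=\sum_i\tau_i+(1-\Theta)\lambda\rest D.$$
Then $\nu=\mu$ on $B_7$, $\tau$ is supported on $D$, and $\|\tau\|=\|\nu\|\approx1$. By \eqref{eqconv} and \eqref{eqpii},
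\begin{equation}\label{eqnutau}
W_p(\nu,\tau)\lesssim A.
\end{equation}

Next we estimate $\tau-\lambda\rest D=\sum_i(\tau_i-\theta_i\lambda)$. By \eqref{eqeps}, $|\int\theta_i\,d(\mu-\lambda)|\lesssim\ve\delta^n$. We also have
$$(b_i-b)\int\theta_i\,d\HH^n_L=\int\bigl(\theta_i(y)-\theta_i(x)\bigr)\,d\pi_i+\int\theta_i\,d(\mu-\lambda).$$
Since $\|\pi_i\|\approx\delta^n$, H\"older's inequality and \eqref{eqpii} give $|b_i-b|\lesssim a_i$. For $f$ Lipschitz on $L$, with mean $f_i$ on $D_i$, we have the identity
\begin{align*}
\int f\,d(\tau_i-\theta_i\lambda)={}&\int\bigl(f(y)-f_i\bigr)\bigl(\theta_i(x)-\theta_i(y)\bigr)\,d\pi_i\\
&+(b_i-b)\int(f-f_i)\,\theta_i\,d\HH^n_L+f_i\int\theta_i\,d(\mu-\lambda).
\end{align*}
Each of the first two terms is $\lesssim\delta^{n/p}a_i\|f-f_i\|_{L^{p'}(D_i)}$, by H\"older's inequality. The third is $\lesssim\ve\|f\|_{L^1(D_i)}$. Poincar\'e's inequality on $D_i$ now provides the extra factor $\delta$:
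$$\Bigl|\int f\,d(\tau_i-\theta_i\lambda)\Bigr|\lesssim\delta^{1+n/p}a_i\,\|\nabla f\|_{L^{p'}(D_i)}+\ve\,\|f\|_{L^1(D_i)}.$$
Summing over $i$, by H\"older's inequality and the bounded overlap,
$$\Bigl|\int f\,d(\tau-\lambda\rest D)\Bigr|\lesssim(A+\ve)\,\|f\|_{W^{1,p'}(D)}.$$

\emph{Conclusion.} Lemma \ref{lemflat} and \eqref{eqnutau} yield $\Wh_p(\HH^n_D,\nu)\lesssim A+\ve$. Apply Theorem \ref{teoloc}(a), with the cutoff $\chi_{B_2}$, to the normalizations of these two measures. We obtain some $t\in[2,3]$ such that $\Wh_p(\HH^n_{L\cap B_t},\nu\rest B_t)\lesssim A+\ve$. As $\nu=\mu$ on $B_t$, we are done.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{teoself}]
If $p<q$, we replace $p$ by $q$, which increases $\alpha_p$ and preserves the hypothesis. So assume that $q\le p$, and also that $R=1$. For $k\ge-2$, let $r_k=2^{-k}$ and let $Z_k$ be a maximal $(r_k/2)$-separated subset of $E$. Put $Z_k'=Z_k\cap B(x_0,100-20r_k)$ and
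$$S_k=r_k^n\sum_{z\in Z_k'}\gamma(z,r_k)^q,\qquad T_k=r_k^n\sum_{z\in Z_k'}\alpha(z,20r_k)^q.$$

Let $k\ge1$ and $x\in E\cap B(x_0,1)$, and pick $z\in Z'_{k-3}$ with $|x-z|\le4r_k$. We claim that
\begin{equation}\label{eqstep1}
\int_{r_k}^{2r_k}\alpha_p(x,r)^q\,\frac{dr}r\lesssim\gamma(z,r_{k-3})^q.
\end{equation}
Let $t,L$ be admissible in the definition of $\gamma(z,r_{k-3})$, and let $\eta r_k$ be the corresponding distance. Note that $B(x,7r_k)\subset B(z,t)$. If $L$ misses $B(x,r_k)$, then $\eta\gtrsim1$ by \eqref{eqsupp}, and the left side of \eqref{eqstep1} is trivially $\lesssim\eta^q$. Otherwise the same bound follows from $q\le p$ and Theorem \ref{teoloc}(a), rescaled to $B(x,r_k)$ and applied to the normalizations of $\HH^n_{L\cap B(z,t)}$ and $\mu\rest B(z,t)$. This proves the claim. Integrating in $x$ and summing over $k$,
\begin{equation}\label{eqstep2}
\int_0^1\!\!\int_{B(x_0,1)}\alpha_p(x,r)^q\,d\mu(x)\,\frac{dr}r\lesssim\sum_{k\ge-2}S_k.
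\end{equation}

Now let $\delta=2^{-N}$. For $z\in Z_k'$, Lemma \ref{lemkey} and the inequality $\|\cdot\|_{\ell^p}\le\|\cdot\|_{\ell^q}$ give
$$\gamma(z,r_k)^q\le C\,\delta^{q+nq/p}\sum_{z'\in Z_{k+N}\cap B(z,10r_k)}\gamma(z',r_{k+N})^q+C_\delta\,\alpha(z,20r_k)^q.$$
The points $z'$ in this sum belong to $Z'_{k+N}$. Each of them appears for a number of points $z$ that is bounded independently of $\delta$. Thus
$$S_k\le C\,\delta^{q+nq/p-n}\,S_{k+N}+C_\delta\,T_k.$$
The exponent of $\delta$ equals $nq\,(\frac1n+\frac1p-\frac1q)$, which is positive. Fix $N$ so large that the coefficient of $S_{k+N}$ is at most $1/2$. Since $\gamma\le6$, the sequence $S_k$ is bounded, and iteration gives $S_k\lesssim\sum_{j\ge0}2^{-j}T_{k+jN}$. Hence $\sum_kS_k\lesssim\sum_kT_k$.

Finally, $\alpha(z,20r_k)\lesssim\alpha(x,r)$ whenever $x\in E\cap B(z,r_k)$ and $21r_k\le r\le42r_k$. Averaging over these $x$ and $r$,
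$$\sum_{k\ge-2}T_k\lesssim\int_0^{200}\!\!\int_{B(x_0,200)}\alpha(x,r)^q\,d\mu(x)\,\frac{dr}r.$$
Together with \eqref{eqstep2}, this proves the theorem.
\end{proof}

\section{The coefficients $\alpha_p$ on uniformly rectifiable sets}\label{secur}

We need two known results about an AD-regular measure $\mu$. The first is due to Tolsa \cite[Theorem 1.2]{To1}; see also \cite[Theorem 1.2 and Lemma 5.1]{To2}. It states that if $\mu$ is uniformly rectifiable, then \eqref{eqcar} holds with $\alpha^2$ in place of $\alpha_p^q$.

The second involves the bilateral coefficient
$$b\beta(x,r)=\frac1r\inf_L\Bigl(\sup_{y\in E\cap B(x,r)}\dist(y,L)+\sup_{y\in L\cap B(x,r)}\dist(y,E)\Bigr).$$
By David and Semmes \cite[Theorem I.2.4]{DS2}, $\mu$ is uniformly rectifiable provided that, for each $\ve>0$, \eqref{eqcar} holds with $\chi_{\{b\beta>\ve\}}$ in place of $\alpha_p^q$ and a constant depending on $\ve$.

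\begin{proof}[\bf Proof of Theorem \ref{teomain}(a)]
Suppose that $\mu$ is uniformly rectifiable. Since $\alpha\lesssim1$ and $q\ge2$, we have $\alpha^q\lesssim\alpha^2$. So, by the first result, the right side in Theorem \ref{teoself} is $\lesssim R^n$. (Radii between $\diam E$ and $200R$, if any, contribute at most $c\,\mu(E)\lesssim R^n$.) This proves \eqref{eqcar} for monotone cutoffs.

For a quadratic cutoff we may assume that $p\ge2$, because $\alpha_p$ is nondecreasing in $p$ and $p=2$ satisfies \eqref{eqrange} for every $q\ge2$. Lemma \ref{lemquad} then reduces \eqref{eqcar} to the monotone case.

Conversely, assume \eqref{eqcar}. Let $L$ meet $B(x,r)$, and let $y\in E\cap B(x,r)$ satisfy $\dist(y,L)=2hr$, so that $h\le1$. The ball $B(y,hr)$ carries a proportion $\gtrsim h^n$ of $\vphi_{x,r}\mu$ and lies at distance at least $hr$ from $L$. By \eqref{eqsupp},
$$\Wh_1(\vphi_{x,r}\mu,\vphi_{x,r}\HH^n_L)\gtrsim h^{n+1}r.$$
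The same holds with the roles of $E$ and $L$ exchanged. Therefore $b\beta^{n+1}\lesssim\alpha_1\le\alpha_p$, and the second result applies by Chebyshev's inequality. This implication does not use \eqref{eqrange}.
\end{proof}

\section{Sharpness of the exponents}\label{secsharp}

Here we prove Theorem \ref{teomain}(b). Both examples are AD-regular measures supported in the plane $L_0=\R^n\subset\R^d$, so they are uniformly rectifiable.

\subsection{The case $q<2$}

We use a classical Riesz product; see \cite{Zy}. Let $\ve_k=k^{-1/2}/\log(k+1)$. The products $\prod_{k=1}^N(1+i\ve_k\cos4^ks)$ are bounded by $C_0=\prod_k(1+\ve_k^2)^{1/2}<\infty$. Their Fourier coefficients at $\pm4^k$, $k\le N$, equal $i\ve_k/2$. Add $2C_0$ to a weak-$*$ limit point of their imaginary parts. We obtain a $2\pi$-periodic function $g\approx1$ with $\widehat g(4^k)=\ve_k/2$. Let $\mu=g(x_1)\,\HH^n_{L_0}$.

Fix $x\in L_0$ and a plane $L$ that meets $B(x,r)$, and put $W=\Wh_1(\vphi_{x,r}\mu,\vphi_{x,r}\HH^n_L)$. By radial symmetry, the barycenter of $\vphi_{x,r}\HH^n_L$ is the point of $L$ nearest to $x$. The convex function $\dist(\cdot,L)$ is bounded at $x$ by its mean on $L_0\cap B(x,r)$, which is $\lesssim W$ by \eqref{eqsupp}. Since the two barycenters differ by at most $W$, that of $\vphi_{x,r}\mu$ is within $cW$ of $x$. Taking first coordinates, we deduce that
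$$h_r(x_1):=\int_{\R^n}u_1\,\vphi(u)\,g(x_1+ru_1)\,du\qquad\text{satisfies}\qquad|h_r(x_1)|\lesssim\alpha_1(x,r).$$
If $1/2\le4^kr\le1$, then $u_1\sin(4^kru_1)\gtrsim u_1^2$ for $|u_1|\le3$, and so
$$|\widehat{h_r}(4^k)|=\frac{\ve_k}2\int_{\R^n}u_1\,\vphi(u)\sin(4^kru_1)\,du\gtrsim\ve_k.$$
Hence $\int_{[0,2\pi]^n}\alpha_1(x,r)\,d\mu(x)\gtrsim\ve_k$ for these $r$. For $1\le q<2$, Jensen's inequality gives
$$\int_0^1\!\!\int_{[0,2\pi]^n}\alpha_p(x,r)^q\,d\mu(x)\,\frac{dr}r\gtrsim\sum_k\ve_k^q=\infty.$$
For $q<1$ the integral is also infinite, since $\alpha_p^q\gtrsim\alpha_p$.

\subsection{The case $\frac1q-\frac1p\ge\frac1n$}

We use a Sierpi\'nski carpet of positive measure, of the type studied in \cite{MTW}. Choose odd integers $m_k\ge3$ with $m_k^n\approx k\log^2(k+1)$, so that
$$c_0:=\prod_k(1-m_k^{-n})>0,\qquad\sum_km_k^{-n}\log m_k=\infty.$$
Let $\ell_0=1$ and $\ell_k=\ell_{k-1}/m_k$. Start from $[0,1]^n$. At step $k$, split each remaining cube into $m_k^n$ closed cubes of side $\ell_k$ and discard the central one. Let $E$ be the limit set and $\mu=\HH^n_E$.

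Each cube $Q$ that remains after step $k$ satisfies $\mu(Q)\ge c_0\ell_k^n$. Let $x\in E\cap Q$ and $\sqrt n\,\ell_k<r\le\sqrt n\,\ell_{k-1}$. Then $B(x,r)$ contains $\gtrsim(r/\ell_k)^n$ children of the parent of $Q$. They include $Q$, and at most one of them is discarded. Thus $\mu$ is AD-regular.

Let $z$ be the center of a cube discarded at step $k$. Let $8\sqrt n\,\ell_k\le r\le\ell_{k-1}/2$ and $x\in E\cap B(z,r/2)$. We claim that
\begin{equation}\label{eqhole}
\alpha_p(x,r)\gtrsim(\ell_k/r)^{1+n/p}.
\end{equation}
Let $L$ meet $B(x,r)$ and write $\Wh_p(\vphi_{x,r}\mu,\vphi_{x,r}\HH^n_L)=\eta r$. We may assume that $\eta$ is small. By \eqref{eqsupp} and \eqref{eqplanes}, $L$ is the graph over $L_0$ of an affine map of size $\lesssim\eta r$ on $L_0\cap B(x,r)$. So the part of $L$ lying over $L_0\cap B(z,\ell_k/4)$ is contained in $B(x,2r)$. It has measure $\gtrsim\ell_k^n$ and is at distance at least $\ell_k/4$ from $E$. Then \eqref{eqsupp} gives $\eta r\gtrsim\ell_k(\ell_k/r)^{n/p}$, which proves \eqref{eqhole}.

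The assumption on the exponents means that $q(1+n/p)\le n$. Hence \eqref{eqhole} implies $\alpha_p(x,r)^q\gtrsim(\ell_k/r)^n$. There are at least $c_0\ell_{k-1}^{-n}$ centers $z$ at step $k$. The corresponding balls $B(z,r/2)$ are disjoint, and each has $\mu$-measure $\gtrsim r^n$, because $\dist(z,E)\le2\sqrt n\,\ell_k\le r/4$. Consequently
$$\int\alpha_p(x,r)^q\,d\mu(x)\gtrsim m_k^{-n}\qquad\text{for }8\sqrt n\,\ell_k\le r\le\ell_{k-1}/2.$$
These ranges of $r$ are disjoint for different $k$. We conclude that
$$\int_0^1\!\!\int\alpha_p(x,r)^q\,d\mu(x)\,\frac{dr}r\gtrsim\sum_{k:\,m_k>16\sqrt n}m_k^{-n}\log\frac{m_k}{16\sqrt n}=\infty.$$
This completes the proof of Theorem \ref{teomain}.\qed

\end{document}
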